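\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ca{{\mathcal A}}
\def\ch{{\mathcal H}}
\def\mz{{\mathbb Z}}
\def\oq{\mathcal{O}_{q}}
\def\oqmkn{\oq(M(k,n))}
\def\oqmkp{\oq(M(k,p))}
\def\oqgkn{\oq(G(k,n))}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}

\title{An elementary calculation of the automorphism group of the quantum grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Launois and Lenagan that describes the automorphisms of the generic quantum grassmannian. The proof uses neither unique factorisation nor the automorphism group of quantum matrices.
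\end{abstract}

\section{Introduction}

The quantum grassmannian $\oqgkn$ is the algebra generated by the maximal quantum minors of a $k\times n$ quantum matrix over a field $K$. Suppose that $q$ is not a root of unity and that $2\leq k\leq n-2$. Launois and Lenagan \cite[Theorem 7.1]{ll} proved that the automorphism group of $\oqgkn$ is a torus $(K^*)^n$, extended by an involution when $n=2k$. The purpose of this note is to give an elementary proof of their theorem, over an arbitrary field.

The proof in \cite{ll} draws on several substantial results. The unique factorisation property of $\oqgkn$, from \cite{llr}, and the noncommutative principal ideal theorem are used to control the smallest and largest quantum Pl\"ucker coordinates, $u$ and $w$. The problem is then reduced to the automorphism group of quantum matrices. That group was found in \cite{ll1} in the non-square case, by a study of height one primes, and by Yakimov \cite{y1} in the square case, by means of his rigidity theorem for quantum tori \cite{y2}.

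We need none of these results. Apart from the usual basis of quantum matrices and the fact that they form a domain, we quote only the dehomogenisation theorem of \cite{klr,lr}, which is also the starting point of \cite{ll}. It is recalled in Section~\ref{section-dhom}, and is used in Section~\ref{section-known} to write down the expected automorphisms.

In Section~\ref{section-extreme} we show that any automorphism $\rho$ fixes $u$ and $w$ up to scalars. The point is that every normal element $v$ satisfies $uv=q^ivu$ with $i\geq0$. The element $\rho(u)$ has the same property as $u$, so $u$ and $\rho(u)$ must commute. In Section~\ref{section-transfer} we deduce that $\rho$ induces a {\em linear} automorphism of quantum matrices. Thus nonlinear automorphisms, whose exclusion is the task of \cite{y1}, never arise. The linear ones are found in Section~\ref{section-linear} by comparing highest components, and the theorem follows in Section~\ref{section-main}.

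The plan of fixing $u$ and $w$ and then dehomogenising is due to Launois and Lenagan. Section~\ref{section-extreme} combines two devices from their Lemmas 5.4 and 5.5: comparing the signs of exponents of $q$ (see also \cite{ll-der}), and studying the equation $u\rho(u)=\rho(u)b$. Section~\ref{section-transfer} is a version of their argument with two gradings; linearity is already implicit in the proof of \cite[Lemma 6.4]{ll}, although it is not exploited there. The result of Section~\ref{section-linear} is known, and other treatments of linear automorphisms, or of the linear parts of automorphisms, can be found in \cite{gy,jin,ll1,ll2}. In particular, Jin \cite{jin}, who deals with square multiparameter matrices, also works from the corners to the edges and then to the interior. Our contribution is the direct proof of Proposition~\ref{prop-extreme} and the short proof of Proposition~\ref{prop-linear} via Lemma~\ref{lemma-arrows}.

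\section{Basic definitions}\label{section-definitions}

We fix a field $K$, an element $q\in K^*$ that is not a root of unity, and integers $k,p\geq2$. Set $n:=k+p$. All automorphisms are $K$-algebra automorphisms.

The quantum matrix algebra $\oqmkp$ has generators $x_{ij}$, for $1\leq i\leq k$ and $1\leq j\leq p$, and the following relations, in which $i<r$ and $j<s$:
\begin{gather}
x_{ij}x_{is}=qx_{is}x_{ij},\qquad x_{ij}x_{rj}=qx_{rj}x_{ij},\qquad x_{is}x_{rj}=x_{rj}x_{is},\label{eq-relations}\\
x_{ij}x_{rs}-x_{rs}x_{ij}=(q-q^{-1})x_{is}x_{rj}.\label{eq-cross}
\end{gather}
Being an iterated Ore extension, it is a domain, and the lexicographically ordered monomials in the $x_{ij}$ form a basis. The {\em quantum minor} with rows $I=\{i_1<\dots<i_t\}$ and columns $J=\{j_1<\dots<j_t\}$ is
\begin{equation}\label{eq-minor}
[I\mid J]:=\sum_{\pi\in S_t}(-q)^{l(\pi)}x_{i_1j_{\pi(1)}}\cdots x_{i_tj_{\pi(t)}},
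\end{equation}
where $l(\pi)$ is the number of inversions of $\pi$. The empty minor is $1$.

The algebra $\oqmkn$ is defined in the same way, and we call its generators $X_{ij}$. For a $k$-element subset $L$ of $\{1,\dots,n\}$, the {\em quantum Pl\"ucker coordinate} $[L]$ is the quantum minor $[1,\dots,k\mid L]$ of $\oqmkn$. These elements generate the {\em quantum grassmannian} $A:=\oqgkn$. We set
\[
u:=[1,\dots,k],\qquad w:=[p+1,\dots,n],
\]
\[
d(L):=\#\{l\in L\mid l>k\},\qquad e(L):=\#\{l\in L\mid l\leq p\}.
\]
The functions $d$ and $e$ take values between $0$ and $m:=\min(k,p)\geq2$. The first vanishes only at $u$, the second vanishes only at $w$, and $d(w)=e(u)=m$.

An element $v\in A$ is {\em normal} if $vA=Av$.

\section{Dehomogenisation and weights}\label{section-dhom}

The following theorem is the quantum form of the identification of the big cell of the grassmannian with a space of matrices. It is the case $a=1$ of \cite[Theorem 2.2 and Proposition 3.3]{lr}; the analogue for $w$ goes back to \cite{klr}.

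\begin{theorem}[Lenagan--Russell]\label{theorem-dhom}
The element $u$ is normal in $A$. In $T:=A[u^{-1}]$, the elements
\[
x_{ij}:=[\,(\{1,\dots,k\}\setminus\{k+1-i\})\cup\{k+j\}\,]\,u^{-1}\qquad(1\leq i\leq k,\ 1\leq j\leq p)
\]
are the standard generators of a copy $R$ of $\oqmkp$, and $T$ is the skew Laurent extension $R[u^{\pm1};\sigma]$ in which $ux_{ij}=qx_{ij}u$. Moreover,
\begin{equation}\label{eq-dhom}
[L]=[I\mid J]\,u,
\end{equation}
where $[I\mid J]$ is the quantum minor of $R$ whose rows are the $i$ with $k+1-i\notin L$ and whose columns are the $j$ with $k+j\in L$.
\end{theorem}

Each quantum minor of $R$ occurs in \eqref{eq-dhom} for exactly one $L$, and its size is $d(L)$.

The relations \eqref{eq-relations} and \eqref{eq-cross} show that $X_{ij}\mapsto X_{k+1-i,\,n+1-j}$ defines an antiautomorphism $\theta$ of $\oqmkn$ with $\theta^2={\rm id}$. Conjugation by the order-reversing permutation preserves $l(\pi)$, so \eqref{eq-minor} gives $\theta([L])=[n+1-L]$. Hence $\theta$ restricts to an antiautomorphism of $A$ that interchanges $u$ and $w$; compare \cite{ag}.

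We can now read off the familiar commutation rules
\begin{equation}\label{eq-commute}
u[L]=q^{d(L)}[L]u,\qquad [L]w=q^{e(L)}w[L].
\end{equation}
The first is immediate from \eqref{eq-dhom}. The second follows on applying $\theta$, as $d(n+1-L)=e(L)$.

Let $\varepsilon_0,\dots,\varepsilon_n$ be the standard basis of $\mz^{n+1}$. We grade $T$ by $\mz^{n+1}$, giving $u$ the {\em weight} $\varepsilon_0$ and $x_{ij}$ the weight $\varepsilon_i+\varepsilon_{k+j}$. Distinct generators have distinct weights, and the component of weight $\varepsilon_0$ is $Ku$. Order $\mz^{n+1}$ lexicographically, with the coordinates read in any chosen order. Since $T$ is a domain, the highest homogeneous component of a product of nonzero elements is the product of their highest components, and likewise for lowest components.

\begin{lemma}\label{lemma-weights}
Let $a,b$ be nonzero elements of $T$.\\
(i) If $ab$ is homogeneous, then so are $a$ and $b$.\\
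(ii) If $ua=ab$, then $b\in K^*u$.
\end{lemma}

\begin{proof}
(i) Otherwise, the highest weight of $ab$ would exceed its lowest weight.

(ii) On comparing the two sides, we see that the highest and the lowest weight of $b$ are both $\varepsilon_0$.
\end{proof}

\section{Known automorphisms of $\oqgkn$}\label{section-known}

Let $\ch$ be the group of automorphisms of $T$ of the form
\[
u\mapsto\alpha_0u,\qquad x_{ij}\mapsto\alpha_i\beta_jx_{ij}\qquad(\alpha_0,\dots,\alpha_k,\beta_1,\dots,\beta_p\in K^*).
\]
Each has a unique expression with $\beta_p=1$, so $\ch\cong(K^*)^n$. By \eqref{eq-dhom}, these automorphisms multiply each $[L]$ by a nonzero scalar.

When $k=p$, the defining relations show that $T$ also has an automorphism $\tau$ with $\tau(u)=u$ and $\tau(x_{ij})=x_{ji}$. It has order two, normalises $\ch$ and does not belong to $\ch$. If we apply $\tau$ to the term of \eqref{eq-minor} indexed by $\pi$ and then sort the factors by rows, only commuting generators are interchanged, and we obtain the term of $[J\mid I]$ indexed by $\pi^{-1}$. Hence $\tau([I\mid J])=[J\mid I]$, and $\tau$ permutes the $[L]$, by \eqref{eq-dhom}.

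\begin{definition}\label{definition-group}
Let $\ca$ be the group $\ch\rtimes\langle\tau\rangle$ if $n=2k$, and the group $\ch$ otherwise.
\end{definition}

We have seen that $\ca$ preserves $A$. It acts faithfully on $A$, as $T=A[u^{-1}]$, and so we regard it as a subgroup of $\Aut(A)$. This is the group of \cite[Section 4]{ll}, where $\tau$ is called the {\em diagram automorphism}.

\section{Fixing the extreme coordinates}\label{section-extreme}

\begin{lemma}\label{lemma-eigen}
Suppose that $0\neq a\in A$ and that $ua=\lambda au$ with $\lambda\in K$. Then $\lambda=q^i$ for some $i\geq0$, and $a$ is a linear combination of products $[L_1]\cdots[L_t]$ with $d(L_1)+\dots+d(L_t)=i$. In particular, if $\lambda=1$ then $a$ lies in the polynomial ring $K[u]$.
\end{lemma}

\begin{proof}
The products $[L_1]\cdots[L_t]$ span $A$. By \eqref{eq-commute}, each is an eigenvector for conjugation by $u$, with eigenvalue $q^{d(L_1)+\dots+d(L_t)}$. The result follows, because the powers of $q$ are distinct and $d$ vanishes only at $u$.
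\end{proof}

\begin{proposition}\label{prop-extreme}
If $\rho\in\Aut(A)$, then $\rho(u)\in K^*u$ and $\rho(w)\in K^*w$.
\end{proposition}

\begin{proof}
The element $v:=\rho(u)$ is normal, so $uv=vb$ for some $b\in A$. Lemma~\ref{lemma-weights}(ii) gives $b\in K^*u$, and then Lemma~\ref{lemma-eigen} gives
\[
uv=q^ivu\quad\text{with }i\geq0.
\]
In the same way, $u\rho^{-1}(u)=q^j\rho^{-1}(u)u$ with $j\geq0$. Applying $\rho$, we obtain
\[
vu=q^juv.
\]
Thus $q^{i+j}=1$, and so $i=j=0$. By Lemma~\ref{lemma-eigen}, both $\rho(u)$ and $\rho^{-1}(u)$ lie in $K[u]$. Hence $\rho$ restricts to an automorphism of $K[u]$, and $v=\lambda u+\mu$ with $\lambda\in K^*$ and $\mu\in K$. If $\mu\neq0$, then the lowest components in the equation $v\rho(w)=q^m\rho(w)v$ give $q^m=1$, which is false. Therefore $\rho(u)=\lambda u$.

This conclusion, applied to the automorphism $\theta\rho\theta$, shows that $\rho(w)\in K^*w$.
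\end{proof}

\section{Transfer to quantum matrices}\label{section-transfer}

Let $V\subseteq R$ be the linear span of the generators $x_{ij}$. Then $Vu$ is the span of the $[L]$ with $d(L)=1$. We show that this space can be recognised from the way in which its elements commute with $u$ and $w$.

\begin{proposition}\label{prop-transfer}
Each $\rho\in\Aut(A)$ extends to an automorphism of $T$ such that $\rho(V)=V$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-extreme}, $\rho$ extends to $T$ and maps each of the spaces
\[
B:=\{a\in A\mid ua=qau\},\qquad C_j:=\{a\in A\mid aw=q^jwa\}
\]
onto itself. The sum of the $C_j$ is direct, as they are eigenspaces for conjugation by $w$.

By Lemma~\ref{lemma-eigen} and \eqref{eq-commute}, the space $B$ is spanned by the elements $[L]u^r$ with $d(L)=1$ and $r\geq0$, and such an element lies in $C_{e(L)+rm}$. Here $[L]\neq w$, since $d(w)=m\geq2$, and so $1\leq e(L)\leq m$. Thus $e(L)+rm\leq m$ if and only if $r=0$. It follows that
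\[
B\cap(C_1\oplus\dots\oplus C_m)=Vu.
\]
Hence $\rho(Vu)=Vu$. As $\rho(u)\in K^*u$, this gives $\rho(V)=V$.
\end{proof}

\section{Linear automorphisms of quantum matrices}\label{section-linear}

For generators $x,x'$ of $R$, write $x\to x'$ if $x'$ lies strictly to the right of $x$ in the same row, or strictly below $x$ in the same column. Then
\begin{equation}\label{eq-arrow}
xx'=qx'x\quad\Longleftrightarrow\quad x\to x'.
\end{equation}
Indeed, as $q^2\neq1$, this is clear when $x=x'$ and for the pairs in \eqref{eq-relations}. For the pair in \eqref{eq-cross}, the two products are not proportional, since $x_{ij}x_{rs}$ and $x_{is}x_{rj}$ are distinct basis monomials.

For $a\in V$, let $\supp(a)$ be the set of generators that have nonzero coefficient in $a$.

\begin{lemma}\label{lemma-arrows}
Let $a,b$ be nonzero elements of $V$ with $ab=qba$. For each $x\in\supp(a)$ there is an $x'\in\supp(b)$ with $x\to x'$, and for each $x'\in\supp(b)$ there is an $x\in\supp(a)$ with $x\to x'$.
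\end{lemma}

\begin{proof}
Let $x=x_{ij}\in\supp(a)$. Choose a lexicographic order in which coordinates $i$ and $k+j$ are read first, so that $x$ has greater weight than every other generator of $R$. The highest component of $a$ is then a multiple of $x$, and that of $b$ is a multiple of some $x'\in\supp(b)$. The highest components in $ab=qba$ give $xx'=qx'x$, so $x\to x'$ by \eqref{eq-arrow}. For the second statement, choose the order so that $x'$ has the greatest weight, and argue in the same way.
\end{proof}

\begin{proposition}\label{prop-linear}
Let $\rho$ be an automorphism of $R$ with $\rho(V)=V$. Then either $\rho$ has the form $x_{ij}\mapsto\alpha_i\beta_jx_{ij}$ with $\alpha_i,\beta_j\in K^*$, or $k=p$ and $\tau\rho$ has this form.
\end{proposition}

\begin{proof}
We first show that $\rho$ preserves antidiagonals:
\begin{equation}\label{eq-level}
x_{rs}\in\supp(\rho(x_{ij}))\quad\Longrightarrow\quad r+s=i+j.
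\end{equation}
Take a path $x_{11}\to\dots\to x_{ij}\to\dots\to x_{kp}$ that moves one place at each step. Lemma~\ref{lemma-arrows} applies to the images under $\rho$ of any two consecutive terms. Working backwards and forwards from $x_{rs}$, we obtain a path with $i+j-2$ arrows before $x_{rs}$ and $k+p-i-j$ arrows after it. The sum of the two indices of a generator lies between $2$ and $k+p$, and increases along each arrow. Hence $r+s\geq i+j$ and $r+s\leq i+j$, which proves \eqref{eq-level}.

Say that $\rho$ {\em scales} $x$ if $\rho(x)\in K^*x$. By \eqref{eq-level}, $\rho$ scales $x_{11}$ and $x_{kp}$. The relation \eqref{eq-cross} for these two generators then gives
\[
\rho(x_{1p})\rho(x_{k1})\in K^*x_{1p}x_{k1}.
\]
By Lemma~\ref{lemma-weights}(i), $\rho(x_{1p})$ and $\rho(x_{k1})$ are multiples of generators, and a comparison of weights shows that these generators are corners of the matrix. As $\rho$ is injective, they are $x_{1p}$ and $x_{k1}$, in some order. If $\rho(x_{1p})\in K^*x_{k1}$, then $k=p$ by \eqref{eq-level}, and we replace $\rho$ by $\tau\rho$. So we may assume that $\rho$ scales all four corners.

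Let $j<p$ and $x\in\supp(\rho(x_{1j}))$. Lemma~\ref{lemma-arrows} gives $x\to x_{1p}$, so $x$ is in the first row, and $x=x_{1j}$ by \eqref{eq-level}. Thus $\rho$ scales each $x_{1j}$. The same argument, with $x_{k1}$ in place of $x_{1p}$, shows that $\rho$ scales each $x_{i1}$. Now let $i,j>1$ and $x\in\supp(\rho(x_{ij}))$. Lemma~\ref{lemma-arrows} gives both $x_{1j}\to x$ and $x_{i1}\to x$, and this forces $x=x_{ij}$.

Hence $\rho(x_{ij})=\lambda_{ij}x_{ij}$ for all $i,j$, with $\lambda_{ij}\in K^*$. As in \cite{ll2}, the relation \eqref{eq-cross} gives $\lambda_{11}\lambda_{ij}=\lambda_{1j}\lambda_{i1}$ for $i,j>1$, so we may take $\alpha_i=\lambda_{i1}$ and $\beta_j=\lambda_{1j}/\lambda_{11}$.
\end{proof}

\section{The automorphism group of $\oqgkn$}\label{section-main}

\begin{theorem}[Launois--Lenagan]
Let $K$ be any field, let $q\in K^*$ be an element that is not a root of unity, and let $2\leq k\leq n-2$. Then $\Aut(\oqgkn)=\ca$. That is,
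\[
\Aut(\oqgkn)\cong
\begin{cases}
(K^*)^n&\text{if }n\neq2k,\\
(K^*)^n\rtimes\langle\tau\rangle&\text{if }n=2k.
\end{cases}
\]
\end{theorem}

\begin{proof}
We saw in Section~\ref{section-known} that $\ca\subseteq\Aut(A)$. Conversely, let $\rho\in\Aut(A)$. By Propositions~\ref{prop-extreme} and~\ref{prop-transfer}, $\rho$ extends to $T$, with $\rho(u)=\alpha_0u$ for some $\alpha_0\in K^*$ and $\rho(V)=V$. As $V$ generates $R$, we have $\rho(R)=R$, and Proposition~\ref{prop-linear} applies. Since $\tau$ fixes $u$, we conclude that either $\rho\in\ch$, or $n=2k$ and $\tau\rho\in\ch$. In both cases, $\rho\in\ca$.
\end{proof}

\begin{thebibliography}{MM}

\bibitem{ag} J M Allman and J E Grabowski, {\em A quantum analogue of the dihedral action on Grassmannians}, J. Algebra 359 (2012), 49--68.

\bibitem{gy} K R Goodearl and M T Yakimov, {\em Unipotent and Nakayama automorphisms of quantum nilpotent algebras}, in Commutative algebra and noncommutative algebraic geometry, Vol. II, Math. Sci. Res. Inst. Publ. 68, Cambridge Univ. Press, 2015, 181--212.

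\bibitem{jin} H Jin, {\em Graded automorphisms of multiparameter quantum matrix algebras}, arXiv:2610.39366.

\bibitem{klr} A C Kelly, T H Lenagan and L Rigal, {\em Ring theoretic properties of quantum grassmannians}, J. Algebra Appl. 3 (2004), 9--30.

\bibitem{ll1} S Launois and T H Lenagan, {\em Primitive ideals and automorphisms of quantum matrices}, Algebr. Represent. Theory 10 (2007), 339--365.

\bibitem{ll2} S Launois and T H Lenagan, {\em Automorphisms of quantum matrices}, Glasgow Math. J. 55A (2013), 89--100.

\bibitem{ll} S Launois and T H Lenagan, {\em The automorphism group of the quantum grassmannian}, arXiv:2301.06865.

\bibitem{ll-der} S Launois and T H Lenagan, {\em Derivations and the first Hochschild cohomology group of the quantum grassmannian}, J. Noncommut. Geom. 20 (2026), 845--870.

\bibitem{llr} S Launois, T H Lenagan and L Rigal, {\em Quantum unique factorisation domains}, J. London Math. Soc. (2) 74 (2006), 321--340.

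\bibitem{lr} T H Lenagan and E J Russell, {\em Cyclic orders on the quantum grassmannian}, Arab. J. Sci. Eng. Sect. C Theme Issues 33 (2008), 337--350; arXiv:0806.3351.

\bibitem{y1} M Yakimov, {\em The Launois--Lenagan conjecture}, J. Algebra 392 (2013), 1--9.

\bibitem{y2} M Yakimov, {\em Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, Selecta Math. 20 (2014), 421--464.

\end{thebibliography}
\end{document}
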